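# A short proof of a 26-approximation for lower-bounded facility location

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahmadian and Swamy gave an approximation ratio of 82.6 for metric facility location in which every open facility must serve at least $M$ clients. We give a short, self-contained proof of a stronger statement, with ratio 26. The algorithm is deterministic. It runs one local search twice and then repairs the solution one group of facilities at a time.

## 1. Introduction

An instance of *lower-bounded facility location* (LBFL) consists of facilities $i$ with opening costs $f_i\ge 0$, a set $\mathcal D$ of clients, a metric $d$ on the facilities and clients, and an integer $1\le M\le|\mathcal D|$. Points may coincide, and all data are rational. A feasible solution opens some facilities and assigns each client to an open one, so that every open facility serves at least $M$ clients. Its cost is the total opening cost plus the total assignment distance.

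Fix an optimal solution. Let $F^*$ be its opening cost and $C^*$ its assignment cost, and put $\mathrm{OPT}=F^*+C^*$.

### Previous results

Karger and Minkoff [6] and Guha, Meyerson and Munagala [4] introduced LBFL and gave algorithms that meet the lower bound approximately. Svitkina [9] gave the first true constant-factor approximation, with ratio 448.

The main theorem of Ahmadian and Swamy [1, Theorem 3.1] states that, for $\alpha\in(\frac12,1]$ and $\gamma_0>0$, one can efficiently find a solution of cost at most

$$
(1+\gamma_0h)F^*+\Bigl(2h-1+\frac2{\gamma_0}\Bigr)C^*+2\alpha(1+\gamma_0h)MR^*(\alpha). \tag{1}
$$

Here $h=1+\frac4\alpha+\frac{4\alpha}{2\alpha-1}+4\sqrt{\frac6{2\alpha-1}}$, and $R^*(\alpha)$ is the sum, over the optimal facilities, of the distance to the $\lceil\alpha M\rceil$-th nearest client. They deduce the ratio 92.84 with a fixed $\alpha$ and the ratio 82.6 with a random $\alpha$.

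I know of no better ratio and no simpler proof of this one. Li [7] later obtained ratio 4000 for non-uniform lower bounds, through a longer chain of reductions.

### The result

**Theorem 1.** *For rational $\gamma>0$ and $\varepsilon\in(0,1]$, a deterministic algorithm finds a feasible solution of cost at most*

$$
(1+\varepsilon)\Bigl[(1+\gamma)F^*+\Bigl(25+\frac{14}{\gamma}\Bigr)C^*\Bigr].
$$

*Its running time is polynomial in $1/\varepsilon$ and the size of the input, including the parameters.*

Taking $\gamma=20$ and $\varepsilon=1/100$ gives cost at most $26\cdot\mathrm{OPT}$.

Theorem 1 also gives the bound (1) for all $\alpha$ and $\gamma_0$. Take $\gamma=9\gamma_0$ and $\varepsilon=\min\{\frac14,\gamma_0\}$. The cost is then at most $(1+13\gamma_0)F^*+(32+2/\gamma_0)C^*$. This is at most (1), because $h\ge 9+4\sqrt6>18$.

### What is new and what is borrowed

We keep Svitkina's outline: gather the clients at a few sites, and then treat them as supplies in a second facility location problem. Following [1], the suppliers that cost money in the second problem are uncapacitated. The proof is simpler in three places.

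1. **The losses of the two stages add.** In [1, 9], the optimum of the second problem is bounded in terms of the cost of the first solution, so the losses multiply. We choose well-separated sites and show that the second problem then has optimum at most $3C^*$, whatever the first stage cost (Lemma 3). The parameter $\alpha$, its random choice and the integral estimates all disappear.

2. **The repair is local.** The conversion to a feasible solution in [1] has three phases, one of which builds and recursively cuts a nearest-neighbour forest. We observe that local optimality makes the forest unnecessary. Each group of sites can be repaired on its own, in one of two ways (Lemma 4).

3. **One short lemma serves both stages.** The bounds in Lemma 2 are those of [1, Theorem 4.2], which extends Arya et al. [2]. We reprove them using the path decomposition of [1], but replace its pairing of paths by the nearest-facility map of Gupta and Tangwongsan [5].

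The filtering in Section 3 is the standard one of [8, 3], applied to a radius that comes from [4, 6]. Balls of half the nearest-neighbour distance are used in [7]. The idea of emptying the sites nearest to an overloaded supplier is from [1].

The only outside result we use is that minimum-cost bipartite matching is solvable in polynomial time. We write $x^+=\max\{x,0\}$ and $f(S)=\sum_{i\in S}f_i$, and similarly for other costs.

## 2. Local search with tokens

Consider the following auxiliary problem. A metric space contains finitely many *demands*, finitely many *tokens*, and a finite nonempty set $H$ of *hubs* with costs $g_s\ge0$. An assignment for $S\subseteq H$ sends each demand to a token or to a hub of $S$. A token can take at most one demand, and a hub can take any number.

Let $C(S)$ be the least total distance of an assignment for $S$, or $\infty$ if there is none. It is computed by minimum-cost matching. Put $\Phi(S)=g(S)+C(S)$.

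**Lemma 2.** *In time polynomial in the input size and $1/\varepsilon$, one can find $S\subseteq H$ such that removing a hub from $S$ does not lower $\Phi$, and for every $T\subseteq H$,*

$$
C(S)\le(1+\varepsilon)\bigl(g(T)+C(T)\bigr),\qquad g(S)\le(1+\varepsilon)\bigl(g(T)+2C(T)\bigr).
$$

**Proof.** A *move* removes at most one hub from $S$ and then adds at most one. Start from $S=H$ and make moves that lower $\Phi$. We first suppose that no such move remains, and prove the bounds with $\varepsilon=0$.

*Chains.* Assume $C(T)<\infty$, and let $\sigma$ and $\tau$ be optimal assignments for $S$ and $T$. Form a digraph on the tokens and on disjoint copies of $S$ and $T$, with an arc $\sigma(j)\to\tau(j)$ for each demand $j$. Each token has at most one entering and one leaving arc. No arc enters $S$ or leaves $T$. So the arcs split into maximal paths and cycles (possibly loops), which we call *chains*. Distinct chains share no token.

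Let $a(P)$ and $b(P)$ be the costs of the demands of a chain $P$ under $\sigma$ and $\tau$, respectively. To *switch* $P$ is to reassign its demands according to $\tau$. This overloads no token and changes the cost by $b(P)-a(P)$.

*Assignment cost.* If $P$ does not end in $T$, then $a(P)\le b(P)$, since $\sigma$ is optimal. If $\mathcal Q$ is any set of chains ending at $t\in T$, we may add $t$ and switch them all. Hence

$$
\sum_{P\in\mathcal Q}\bigl(a(P)-b(P)\bigr)\le g_t. \tag{2}
$$

Summing over all chains gives $C(S)-C(T)\le g(T)$.

*Hub cost.* Assume $S\ne\emptyset$. For $t\in T$, let $\eta(t)$ be a nearest hub of $S$. Fix $s\in S$ and put $T_s=\eta^{-1}(s)$. Consider the move that removes $s$ and, if $T_s\neq\emptyset$, adds a hub $t_s\in T_s$ nearest to $s$.

Each demand served by $s$ begins its own chain $P$. If $P$ ends at $t\in T$, then $d(s,t)\le a(P)+b(P)$ by the triangle inequality. Reassign as follows.

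- If $P$ ends at a token or at $t_s$, switch it. The cost rises by $b(P)-a(P)\le 2b(P)$.
- If $P$ ends at $t\in T\setminus T_s$, switch it, but send its last demand to $\eta(t)\ne s$. Since $d(t,\eta(t))\le d(t,s)$, the cost rises by at most $b(P)-a(P)+d(t,s)\le2b(P)$.
- If $P$ ends at $t\in T_s\setminus\{t_s\}$, just send its first demand to $t_s$. The cost rises by at most $d(s,t_s)\le d(s,t)\le 2b(P)+\bigl(a(P)-b(P)\bigr)$.

By (2), the terms $a(P)-b(P)$ in the third case total at most $g(T_s\setminus\{t_s\})$. The move does not lower $\Phi$, so

$$
g_s\le g(T_s)+2\sum_{P\text{ starting at }s}b(P).
$$

Summing over $s$ gives $g(S)\le g(T)+2C(T)$.

*Running time.* Let $n=|H|$ and $\xi=\varepsilon/(12n)$. Make only those moves that lower $\Phi$ by more than $\xi\Phi$, together with pure removals that lower $\Phi$ at all. After scaling the data to integers, there are $O(\xi^{-1}\log(2+\Phi(H)))$ moves of the first kind. At most $n$ removals occur in a row.

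At termination, each move tested above lowers $\Phi$ by at most $\xi\Phi(S)$. The two bounds therefore hold with additive errors $n\xi\Phi(S)$ and $2n\xi\Phi(S)$. Adding them gives $\Phi(S)\le3\Phi(T)+\Phi(S)/4$, so $\Phi(S)\le4\Phi(T)$. Each error is thus at most $8n\xi\Phi(T)\le\varepsilon\Phi(T)$. ∎

## 3. Step 1: gather the clients at separated sites

Let $O$ be the set of facilities open in the optimal LBFL solution. Let $o(j)$ be the one serving client $j$, and put $c_j^*=d(j,o(j))$.

For a facility $i$, let $B_i$ be a set of $M$ clients nearest to $i$, and let $\rho_i$ be their average distance from $i$. Each $o\in O$ serves at least $M$ clients, so their average distance from $o$ is at least $\rho_o$. Therefore $\sum_j\rho_{o(j)}\le C^*$.

Apply Lemma 2 with the clients as demands and with no tokens. For each facility $i$, create a hub of cost $\gamma f_i$, attached to $i$ by a pendant edge of length $6\rho_i$. Its distance from client $j$ is $d(j,i)+6\rho_i$. Thus $g(O)=\gamma F^*$ and $C(O)\le7C^*$. Let $S$ be the output.

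Scan the facilities of $S$ in order of nondecreasing $\rho_i$. Keep $i$ unless some facility $i'$ already kept has $d(i,i')\le 6\rho_i$. Call the kept facilities *sites*, and let $V$ be the set of sites.

Move each client $j$ to a nearest site $v(j)$. Every $i\in S$ is within $6\rho_i$ of a site, so these moves cost at most $C(S)$. Also $f(V)\le g(S)/\gamma$. Lemma 2 with $T=O$ gives

$$
f(V)+\sum_j d(j,v(j))\le(1+\varepsilon)\Bigl[(1+\gamma)F^*+\Bigl(7+\frac{14}\gamma\Bigr)C^*\Bigr]. \tag{3}
$$

If there is only one site, this solution is feasible and we are done. Otherwise, let $\ell_i$ be the distance from site $i$ to the nearest other site. By the scanning order, distinct sites satisfy $d(i,i')>6\max\{\rho_i,\rho_{i'}\}$. Hence

$$
\ell_i>6\rho_i\qquad\text{for all } i\in V. \tag{4}
$$

Every client at distance less than $\ell_i/2$ from site $i$ has $v(j)=i$. By Markov's inequality and (4), at most $2M\rho_i/\ell_i<M/3$ clients of $B_i$ are at distance $\ell_i/2$ or more. So **every site receives at least $2M/3$ clients.**

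## 4. Step 2: treat the clients as tokens

Form a second instance of the auxiliary problem, in the original metric $d$. At each site $i$, place

- $M$ demands,
- one token for each client $j$ with $v(j)=i$, and
- a hub of cost $g_i=M\ell_i$.

From now on, $g$, $C$ and $\Phi$ refer to this instance.

**Lemma 3.** *Some $T\subseteq V$ has $\Phi(T)\le3C^*$.*

**Proof.** Put $r_i=\min\{d(i,O),\ell_i/2\}$ and $T=\{i\in V:r_i=\ell_i/2\}$. Serve the demands at each $i\in T$ by the hub at $i$.

Each site $i\notin T$ has a facility of $O$ at distance $r_i<\ell_i/2$. These facilities are distinct, since the open balls of radius $\ell_i/2$ around the sites are disjoint. Serve the demands at $i$ by the tokens of $M$ clients that this facility serves in the optimum. No token is used twice.

Among these $M$ clients, let $A_i$ be the set of those with $v(j)\ne i$. For $j\in A_i$, put $\Delta_j=d(v(j),i)\ge\ell_i$. Then

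$$
\Phi(T)\le\sum_{i\in T}M\ell_i+\sum_{i\notin T}\sum_{j\in A_i}\Delta_j. \tag{5}
$$

To bound $C^*$ from below, put $x_j=\bigl(r_{v(j)}-d(j,v(j))\bigr)^+$. We use three inequalities.

**(a)** *Every client has $c_j^*\ge x_j$.* Indeed, $r_{v(j)}\le d(v(j),O)\le d(j,v(j))+c_j^*$.

**(b)** *Every $j\in A_i$ has $c_j^*\ge x_j+\Delta_j/2-r_i$.* Since $v(j)$ is a nearest site to $j$, we have $d(j,i)\ge\Delta_j/2$. Since $\Delta_j\ge\ell_{v(j)}\ge 2r_{v(j)}$, we also have

$$
d(j,i)\ge\Delta_j-d(j,v(j))\ge\Delta_j/2+r_{v(j)}-d(j,v(j)).
$$

Together these give $d(j,i)\ge\Delta_j/2+x_j$. Finally, $c_j^*\ge d(j,i)-r_i$, because $d(i,o(j))=r_i$.

**(c)** *Every site $i$ has $\sum_{j:v(j)=i}x_j\ge M(r_i-\rho_i)^+$.* Each client at distance less than $r_i$ from $i$ has $v(j)=i$. So the sum is at least $\sum_{j\in B_i}(r_i-d(j,i))^+\ge M(r_i-\rho_i)^+$.

Add (b) over the disjoint sets $A_i$ and (a) over all other clients. Then apply (c), followed by $|A_i|\le M$:

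$$
\begin{aligned}
C^*&\ge\sum_{i\in V}M(r_i-\rho_i)^+ +\sum_{i\notin T}\sum_{j\in A_i}\Bigl(\frac{\Delta_j}2-r_i\Bigr)\\
&\ge\sum_{i\in T}M\Bigl(\frac{\ell_i}2-\rho_i\Bigr)+\sum_{i\notin T}\sum_{j\in A_i}\Bigl(\frac{\Delta_j}2-\rho_i\Bigr).
\end{aligned}
$$

By (4), $\rho_i<\ell_i/6$, and hence $\rho_i<\Delta_j/6$ for $j\in A_i$. So the last line is at least one third of the right side of (5). ∎

Let $Z$ be the output of Lemma 2 on this instance. With $T$ from Lemma 3,

$$
g(Z)+4C(Z)\le(1+\varepsilon)\bigl(5g(T)+6C(T)\bigr)\le18(1+\varepsilon)C^*. \tag{6}
$$

## 5. Step 3: repair

A demand served by a token corresponds to a real client. A demand served by a hub is a shortfall that we must still fill.

**Lemma 4.** *Starting with each client $j$ at $v(j)$, one can in polynomial time move clients between sites so that every site holds either no clients or at least $M$. The total distance moved is at most $g(Z)+4C(Z)$.*

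**Proof.** Take an optimal assignment for $Z$. Suppose that a demand at site $i$ uses a hub while some token at $i$ is not serving a demand at $i$. Give that token to this demand, and send the token's former demand, if any, to the hub. By the triangle inequality the cost does not rise. Repeat while possible. The process ends, because each exchange increases the number of tokens used at their own site.

Now move each client whose token is used to the site of the demand it serves. This costs the token part of $C(Z)$. Let $\delta_i$ be the number of demands at $i$ served by hubs.

- If $\delta_i=0$, then $i$ holds at least $M$ clients.
- If $\delta_i>0$, then all tokens at $i$ serve demands at $i$, and there are at least $2M/3$ of them. So $\delta_i\le M/3$, and $i$ holds exactly $M-\delta_i$ clients.

If $Z=\emptyset$, we are done. Otherwise, put each site in the *group* of a nearest hub of $Z$. Each hub lies in its own group. We may assume that every hub-served demand uses the hub of its group. Fix $z\in Z$ with group $G$, and put

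$$
X=\sum_{i\in G}\delta_i,\qquad \Gamma=\sum_{i\in G}\delta_i\,d(i,z).
$$

The values $\Gamma$ sum over the groups to the hub part of $C(Z)$. So it suffices to repair $G$, moving clients only within $G$, at cost at most $M\ell_z+4\Gamma$.

**Case 1: $X<M/2$.** Let $y$ be a site at distance $\ell_z$ from $z$. We claim that $y\in G$. Otherwise $y$ is in the group of a hub $z'\ne z$ with $d(y,z')\le\ell_z$, so $d(z,z')\le2\ell_z$. Removing $z$ and sending its $X$ demands to $z'$ would change $\Phi$ by at most $2X\ell_z-M\ell_z<0$. This contradicts Lemma 2.

Site $z$ holds at least $M-\delta_z\ge X-\delta_z$ clients. Send $\delta_i$ of them to each other site $i\in G$, at total cost $\Gamma$. All those sites, including $y$, now hold at least $M$ clients. If fewer than $M$ remain at $z$, send them to $y$, at cost at most $M\ell_z$.

**Case 2: $X\ge M/2$.** Put $q=\lceil X/M\rceil$, so that $X\le qM\le2X$. Number the sites of $G$ with positive shortfall as $1,\dots,m$, in order of their distances $d_1\le\dots\le d_m$ from $z$. Each shortfall is at most $M/3$, so $m\ge3X/M>q$.

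Empty the first $q$ sites. The number of clients they hold is

$$
\sum_{k\le q}(M-\delta_k)=\sum_{k>q}\delta_k+(qM-X).
$$

Send $\delta_k$ of these clients to each site $k>q$, and send the remaining $qM-X$ to site $q+1$. This repairs $G$. Routing every moved client through $z$ bounds the cost by

$$
W=\sum_{k\le q}(M-\delta_k)d_k+\sum_{k>q}\delta_kd_k+(qM-X)d_{q+1}.
$$

For $k\le q$ we have $(M-5\delta_k)d_k\le(M-3\delta_k)d_{q+1}$, since $M-3\delta_k\ge0$. Hence

$$
\begin{aligned}
W-4\Gamma&=\sum_{k\le q}(M-5\delta_k)d_k-3\sum_{k>q}\delta_kd_k+(qM-X)d_{q+1}\\
&\le\Bigl(\sum_{k\le q}(M-3\delta_k)-3\sum_{k>q}\delta_k+qM-X\Bigr)d_{q+1}\\
&=(2qM-4X)\,d_{q+1}\le0.
\end{aligned}
$$

So the cost in this case is at most $4\Gamma$. ∎

**Proof of Theorem 1.** Open the sites that are nonempty after Lemma 4, and assign each client to the site where it ends. This solution is feasible. By the triangle inequality, its cost is at most

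$$
f(V)+\sum_jd(j,v(j))+g(Z)+4C(Z).
$$

Adding (3) and (6) gives the stated bound. ∎

## 6. A remark on the scaling step of [1]

We obtain the bound (1) with a different algorithm, and use no lemma of [1]. This also avoids a step that I could not verify in the arXiv version of that paper.

Its Lemma 3.3 takes its cost bounds from local optimality with opening costs scaled by $\gamma_0$. Its guarantee of $\alpha M$ clients per facility comes from optimality under deletions with unscaled costs. These conditions can conflict when $\gamma_0<1$, which is the range used there.

For example, take two free facilities at distance 1, with one client at each, and let $M=2$ and $\alpha=3/4$. The modified opening cost in [1] is 3. After scaling by $\gamma_0=3/h$, it is less than 1. The only local optimum then opens both facilities, and each serves fewer than $\alpha M$ clients. Further deletions restore the load guarantee, but they can raise the assignment cost, which would then need a separate bound. In Section 3 above, the load guarantee comes from (4) and holds for every $\gamma$.

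## References

1. S. Ahmadian and C. Swamy. Improved approximation guarantees for lower-bounded facility location. WAOA 2012. Numbering follows arXiv:1104.3128.
2. V. Arya, N. Garg, R. Khandekar, A. Meyerson, K. Munagala and V. Pandit. Local search heuristics for $k$-median and facility location problems. *SIAM J. Comput.* 33(3):544–562, 2004.
3. M. Charikar, S. Guha, É. Tardos and D. B. Shmoys. A constant-factor approximation algorithm for the $k$-median problem. *J. Comput. Syst. Sci.* 65(1):129–149, 2002.
4. S. Guha, A. Meyerson and K. Munagala. Hierarchical placement and network design problems. FOCS 2000, 603–612.
5. A. Gupta and K. Tangwongsan. Simpler analyses of local search algorithms for facility location. arXiv:0809.2554, 2008.
6. D. R. Karger and M. Minkoff. Building Steiner trees with incomplete global knowledge. FOCS 2000, 613–623.
7. S. Li. On facility location with general lower bounds. SODA 2019; arXiv:1805.02244.
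8. J.-H. Lin and J. S. Vitter. Approximation algorithms for geometric median problems. *Inform. Process. Lett.* 44(5):245–249, 1992.
9. Z. Svitkina. Lower-bounded facility location. *ACM Trans. Algorithms* 6(4), 2010.
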